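\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{\sc Theorem}
\newtheorem{lemma}{\sc Lemma}
\newtheorem{proposition}{\sc Proposition}
\newtheorem{remark}{\sc Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\LL}{\mathcal L}

\begin{document}

\title[Escape in pinball dynamics]{Pinball dynamics: escape to infinity for all values of the parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $\alpha z$-maps, the discontinuous twist maps of the cylinder introduced by Arnold and Zharnitsky. For the pinball map, $z=-1$, they found the first return map to leading order and an orbit of growing action when $\alpha=1/\ln 2m$. We compute the return map exactly, and prove that for every $\alpha\ne0$ and every $z\neq0$ there is an orbit whose action tends to infinity. For $-1\le z<1$, $z\ne 0$, each invariant lattice carries at most one such orbit, and a Baire generic lattice carries exactly one. The case $z=1$ settles a conjecture of Arnold, Dauer, Doucette and Wolf.
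\end{abstract}
\maketitle

\section{Introduction.}

For a smooth twist map close to an integrable one, KAM theory provides invariant curves, and these keep the action bounded. Impacts and switching lead to maps that are not even continuous, and then the long-time behavior has to be decided by other means. Arnold and Zharnitsky \cite{AZ} proposed a two-parameter family of maps as a model of this situation. In the case they call the pinball map, they showed that the action can grow without limit for one resonant sequence of parameters.

We show that such growth occurs whenever the twist is non-zero. Growth is meant in the strong sense that the action tends to infinity. This is more than unboundedness, as the first example in the next section shows.

The proof rests on a planar picture. Orbits can be drawn as disjoint arcs in a disc, and so all orbits that pass through a given range of actions form a single band. As the initial action varies, this band closes up and reopens, always jumping in the same direction. We use the parameters at which it closes to produce orbits that leave each level behind for good.

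\section{Discontinuous twist maps: the $\alpha z$-family.}

Let $\TT=\RR/2\ZZ$, $\alpha>0$, $z\in\RR$ and $\omega(I)=\alpha I^z$. The $\alpha z$-map $P(\varphi,I)=(\varphi_1,I_1)$ is defined for $\varphi\in\TT$, $I>0$ by
\begin{equation}\label{eq:map}
\varphi_1=\varphi+\omega(I)\bmod 2,\qquad
I_1=\begin{cases}I+1,&\varphi_1\in[0,1),\\ I-1,&\varphi_1\in[1,2).\end{cases}
\end{equation}
This is the map of \cite{AZ}, up to an affine change of the angle and a rescaling of $\alpha$. Negative $\alpha$ is reduced to positive $\alpha$ by $\varphi\mapsto1-\varphi$. The escaping orbits constructed below avoid the discontinuities, so the convention there does not matter.

An orbit \emph{stops} if its action ceases to be positive. It \emph{escapes} if it never stops and $I_t\to\infty$. Forward orbits with a common point are counted as one. The phase space splits into the invariant \emph{lattices}
\[
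\LL_\theta=\TT\times\{n+\theta:\ n=0,1,2,\dots\},\qquad 0<\theta\le1 .
\]
We call $n$ the \emph{level} and write $\omega_n=\omega(n+\theta)$.

\subsubsection*{Zero twist}
For $z=0$ and irrational $\alpha$, the increments of the action are Birkhoff sums over a rotation, and they are unbounded by Kesten's theorem \cite{Kesten}. Yet no orbit escapes, because the Denjoy--Koksma inequality bounds these sums along a subsequence. Ralston \cite{Ralston} showed that exactly one initial angle keeps all the sums positive.

\subsubsection*{Linear twist}
The case $z=1$ is a discontinuous standard map. Arnold, Dauer, Doucette and Wolf \cite{ADDW} used a bottleneck level to find escaping orbits for certain rational $\alpha$. They conjectured that for every rational $\alpha$ some orbit with rational action escapes \cite[Conjecture 1]{ADDW}, and did not treat irrational $\alpha$.

\subsubsection*{Summable twist}
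For $z<-1$ escape is immediate, as noted in \cite{AZ}. If $\sum_{i\ge0}\omega(I+i)<1$, an orbit with action $I$ and a small positive angle rises forever. The range $-1\le z<1$ is the one singled out in \cite{AZ} as difficult.

\subsubsection*{Related systems}
M\'alaga Sabogal \cite{M} studied maps of the form \eqref{eq:map} with an arbitrary sequence of rotation angles. With Troubetzkoy \cite{MT} she obtained escape orbits in Baire generic wind-tree models. The method of these works, approximation by closed systems, goes back to Katok and Zemlyakov \cite{KZ}, and we use it too. They have infinitely many free parameters, while we have only $\theta$. Uniqueness of the escape orbit is known for some infinite step billiards \cite{DDL}. For piecewise smooth Fermi--Ulam models see \cite{DD}.

\section{Pinball system and main results.}

The pinball map is the case $z=-1$. It describes a particle between two walls, one of which changes the speed by $\pm1$ according to the time of impact. Following \cite{AZ}, put $\mu=e^{1/\alpha}$ and consider the fundamental domain
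\[
\Phi=\{(\varphi,I):\ I>1,\ 0<\varphi<\omega(I-1)\}.
\]
Theorem 1 of \cite{AZ} gives the first return map to $\Phi$ for $\mu<3$, with an error $O(I^{-1})$. Theorem 2 of \cite{AZ} gives an unbounded orbit for $\mu=2m$. The orbit constructed there, in detail for $m=1$, escapes.

Our first result is an exact formula for the return map. It holds for all $\alpha$, and also for $-1<z<0$. Let $\Psi$ satisfy $\Psi(I+1)-\Psi(I)=\omega(I)$. For the pinball map one can take $\Psi=\alpha\psi$, where $\psi=\Gamma'/\Gamma$. Fix a lattice. Then $u=\Psi(I)-\varphi$ is a coordinate on its intersection with $\Phi$, and it sends the part with action $I$ onto $(\Psi(I-1),\Psi(I))$. Let $\rho$ be the map that reflects each of these intervals in its midpoint.

\begin{theorem}\label{th:return}
Let $-1\le z<0$ and $\alpha>0$. At points of $\Phi$ with $I>3$ and $\omega(I-3)<1$, the first return map is
\[
u\longmapsto\rho\big(\rho(u+1)-1\big),
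\]
wherever this expression is defined. It changes the action by at most one.
\end{theorem}

For $z=-1$ the last assertion is Lemma 1 of \cite{AZ}. Our main result is the following.

\begin{theorem}\label{th:escape}
For every $\alpha>0$ and every $z\ne0$ the map \eqref{eq:map} has an escaping orbit. If $z=1$ and $\alpha$ is rational, there is one with rational action.
\end{theorem}

In the difficult range we can say much more.

\begin{theorem}\label{th:unique}
Let $-1\le z<1$, $z\ne0$ and $\alpha>0$.
\begin{itemize}
\item[(i)] Every lattice $\LL_\theta$ carries at most one escaping orbit.
\item[(ii)] For a residual set of $\theta\in(0,1)$, the lattice $\LL_\theta$ carries exactly one escaping orbit, and every other orbit in $\LL_\theta$ stops.
\end{itemize}
\end{theorem}

\begin{remark}
The Kesten example shows that $z=0$ must be excluded from Theorem \ref{th:escape}. Uniqueness fails for $z<-1$, and also for $z=1$ with rational $\alpha$, since whole intervals of angles then escape.
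\end{remark}

\begin{remark}
We do not prove that (ii) holds for Lebesgue almost every $\theta$, and we do not decide any given lattice, such as the integer one. Except for $z<-1$ and for $z=1$ with rational $\alpha$, we obtain no rate of escape.
\end{remark}

\section{Proof of Theorems \ref{th:escape} and \ref{th:unique}.}

Assume $z\ne0$. We order the parameters $\theta$ so that $\omega(n+\theta)$ increases. Thus for $z<0$, the relation $\theta_1\prec\theta_2$ and the limits $\theta\uparrow\theta_0$, $\theta\downarrow\theta_0$ refer to the reverse of the usual order.

A \emph{path} is a finite or infinite sequence $(\varphi_t,n_t)$ of angles and levels that obeys \eqref{eq:map}, except that at an integer angle either jump of the level is allowed. The step from $\varphi_t$ to $\varphi_{t+1}=\varphi_t+\omega_{n_t}$ is made \emph{at level} $n_t$. Limits of paths are paths, even if $\theta$ varies. The \emph{time reversal} of a path, $(-\varphi_{1-t},n_{-t})$, is again a path.

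A \emph{connection} is a path of finitely many steps whose first and last angles are integers and whose other angles are not. If it makes $c_n$ steps at level $n$, then
\begin{equation}\label{eq:conn}
\sum_n c_n\,\omega(n+\theta)\in\ZZ .
\end{equation}
The sum is strictly monotone in $\theta$. So connections exist for only countably many $\theta$, which we call \emph{exceptional}.

A finite path \emph{crosses the block} $[m,n]$ if it has no integer angles, makes all its steps at levels in $[m,n]$, starts at level $m$ with an angle in $(0,1)$, and ends with a step from level $n$ to level $n+1$. Let $E_{m,n}(\theta)$ and $E'_{m,n}(\theta)$ be the subsets of $(0,1)$ formed by the initial and the final angles of such paths. The block is \emph{open} if these sets are nonempty, and \emph{closed} otherwise. Clearly $E_{m,n+1}\subset E_{m,n}$.

\begin{lemma}\label{lm:band}
If a block is open, then all paths crossing it have the same sequence of levels, $E_{m,n}$ is an open interval, and $E'_{m,n}$ is a translate of it. For nearby $\theta$ the block is open with the same sequence of levels, and the endpoints of both intervals are continuous in $\theta$.
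\end{lemma}

The next lemma is a version of Keane's argument for interval exchanges \cite{Keane}.

\begin{lemma}\label{lm:keane}
{\rm(a)} A closed block contains a connection.

{\rm(b)} If a forward orbit stays in $[m,n]$ and visits level $m$, then there is a connection whose lowest level is $m$.
\end{lemma}

In particular, all blocks are open when $\theta$ is not exceptional.

\begin{lemma}\label{lm:jump}
If $[m,n]$ is closed at $\theta_0$, then there are $a<b$ such that
\[
\limsup_{\theta\uparrow\theta_0}\ \sup E_{m,n}(\theta)\le a,\qquad
\liminf_{\theta\downarrow\theta_0}\ \inf E_{m,n}(\theta)\ge b,
\]
where $\theta$ runs over non-exceptional parameters. The same holds for $1-E'_{m,n}$, with other $a<b$.
\end{lemma}

Consider the property
\begin{equation}\label{eq:W}\tag{W}
|E_{m,n}(\theta)|\to0\ \text{ as } n\to\infty,\qquad\text{for all $m$ and $\theta$.}
\end{equation}

\begin{lemma}\label{lm:width}
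Property \eqref{eq:W} holds if $-1\le z<1$. If \eqref{eq:W} fails, there is an escaping orbit.
\end{lemma}

Let $Z_m$ be the set of $\theta\in(0,1)$ for which there is a two-sided infinite path whose lowest level is exactly $m$. By compactness, $Z_m$ is closed in $(0,1)$. The main step is the following.

\begin{lemma}\label{lm:main}
Let $z\ge-1$, and if $z=1$ let $\alpha$ be irrational. If \eqref{eq:W} holds, then every $Z_m$ is nowhere dense.
\end{lemma}

We now deduce the theorems. Under the hypotheses of Lemma \ref{lm:main}, the non-exceptional parameters outside $\bigcup_m Z_m$ form a residual set. Fix such a $\theta$. Every forward infinite path has $n_t\to\infty$. Indeed, if $m=\liminf n_t$ were finite, suitable shifts of the path would converge to a two-sided path with lowest level $m$. Hence every orbit stops or escapes.

All blocks $[0,n]$ are open, and a subsequence of the paths crossing them converges to a forward infinite path. This path has at most one integer angle, since there are no connections. So a tail of it is an escaping orbit.

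Together with Lemma \ref{lm:width} and the remark on summable twist, this proves Theorem \ref{th:escape}, except for $z=1$ with rational $\alpha$. That case is treated in the appendix. It also proves Theorem \ref{th:unique}(ii), once (i) is known.

To prove (i), take an escaping orbit in $\LL_\theta$. For every large $m$ it enters level $m$ from below for the last time, at some angle $x\in[0,1)$. The map $P$ is a translation on half-open arcs. So for each $n$, the orbits that start slightly to the right of $x$ cross $[m,n]$. Thus $x\in\bigcap_n\overline{E_{m,n}}$, and this set is a single point by \eqref{eq:W}. Therefore any two escaping orbits in $\LL_\theta$ meet. \qed

\section{Proofs.}

\subsection*{Proof of Theorem \ref{th:return}}
Start at $(\varphi,I)\in\Phi$. While the angle is less than $1$, the orbit rises and $\Psi(\text{action})-\text{angle}$ keeps the value $u$. Define $J\ge I$ by $\Psi(J)<u+1<\Psi(J+1)$. The step made at action $J$ produces the angle $\Psi(J+1)-u\in(1,2)$ and the action $J-1$.

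While the angle is less than $2$, the orbit now descends, and $\text{angle}+\Psi(\text{action}+1)$ keeps the value
\[
\Psi(J)+\Psi(J+1)-u=v+2,\qquad v:=\rho(u+1)-1 .
\]
Since $|v-u|<\omega(J)\le\omega(I)$, we have $\Psi(K)<v<\Psi(K+1)$ for some $K\in\{I-2,I-1,I\}$. The angle first exceeds $2$ in the step made at action $K$. This step leads to the point $(v-\Psi(K),K+1)\in\Phi$, whose coordinate is $\Psi(K)+\Psi(K+1)-v=\rho(v)$.

No intermediate point $(\varphi',I')$ lies in $\Phi$. On the way up $\varphi'>\omega(I'-1)$, and on the way down $\varphi'>1>\omega(I'-1)$. \qed

\subsection*{Proof of Lemma \ref{lm:band}}
For each level $j\in[m,n]$ take a closed round disc $D_j$, with boundary parametrized by $\varphi\in\TT$. For $m\le j<n$ and $0\le\varphi\le1$, glue the point $-\varphi$ of $D_j$ to the point $\varphi$ of $D_{j+1}$. The result is a closed topological disc $D$. All the points $\varphi=0$ become one point $A\in\partial D$, and all the points $\varphi=1$ become one point $B\in\partial D$. The rest of $\partial D$ consists of the arcs $e^-=(0,1)\subset\partial D_m$ and $e^+=(-1,0)\subset\partial D_n$.

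Draw a step at level $j$ with initial angle $\varphi$ as the chord of $D_j$ from $\varphi$ to $-\varphi-\omega_j$. By the gluing rule, consecutive steps give consecutive chords. The chords in one disc are parallel, and each interior point of a glued arc is an end of exactly one chord on each side. A chord may degenerate to a point, in which case the orbit retraces its drawing.

For $x\in e^-$, draw the orbit of $(x,m)$ until it leaves the block or meets an integer angle, and call the result the \emph{trace} of $x$. A finite trace either returns to $x$ along itself, or is a simple arc that ends at $A$, at $B$, on $e^+$, or at another point of $e^-$. Two traces are disjoint away from $A$ and $B$, unless one is the reverse of the other.

Call $x$ \emph{even} if its trace ends at $A$, and \emph{odd} if it ends at $B$. Also call $0$ even and $1$ odd. By the Jordan curve theorem, disjoint arcs in $D$ cannot have linked endpoints on $\partial D$. This gives:
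\begin{itemize}
\item[(J1)] if $x\in E_{m,n}$, then all even points are less than $x$ and all odd points are greater than $x$;
\item[(J2)] if the trace of $x$ ends at $x'\in e^-$, then no even or odd point lies between $x$ and $x'$.
\end{itemize}

Only finitely many chords end at $A$ or $B$, so there are finitely many even and odd points. They cut $(0,1)$ into intervals. By connectedness and induction on time, all orbits from one interval make the same jumps while they are in the block. Hence $E_{m,n}$ is a union of such intervals, and by (J1) it contains at most one of them. This proves the first assertion.

A crossing path persists under a small change of $\theta$, so the sequence of levels is locally constant. The interval $E_{m,n}$ is then cut out by finitely many inequalities $k_t<x+\sum_{s<t}\omega(n_s+\theta)<k_t+1$ with fixed integers $k_t$. This gives continuity. \qed

\subsection*{Proof of Lemma \ref{lm:keane}}
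Let $X$ be the union of the circles at levels $m,\dots,n$. Put $Y^-=[0,1)\times\{m\}$ and $Y^+=[1,2)\times\{n\}$. Define $S:X\to X$ to be $P$ when $P$ stays in $X$. Otherwise, let $S$ keep the level and add $1$ to the new angle. Then $S$ is an interval exchange. It sends the points leaving downward onto $Y^-$, and the points leaving upward onto $Y^+$.

The first return map of $S$ to $Y^-\cup Y^+$ is an exchange of finitely many intervals, with constant return time on each \cite[Ch.~5]{CFS}. Hence the set $V_0$ of points that never leave $X$ under $P$, and the set $V_-$ of points that eventually leave it downward, are finite unions of half-open arcs.

In case (b) let $V=V_0$. This set is $S$-invariant and misses $Y^\pm$. It meets level $m$, so it has a boundary point $x$ at level $m$.

In case (a) let $V=V_-$. Since the block is closed, $Y^-\subset V$. Hence $S(V)\subset V$, and comparing lengths gives $S(V)=V$. It follows that $V$ misses $Y^+$. An invariant union of entire circles is empty or equal to $X$, so again $V$ has a boundary point $x$.

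In both cases no boundary point of $V$ is interior to $Y^\pm$. Follow $x$ forward and backward. As long as no integer angle occurs, $S^{\pm1}$ is locally a translation and takes boundary points to boundary points. So these steps are steps of $P$. There are finitely many boundary points. Therefore either integer angles occur in both directions, or $x$ is a periodic point of $P$ with no integer angles.

In the second case all nearby points are periodic in $X$. They all lie in $V_0$ and none lies in $V_-$, so $x$ is not a boundary point. In the first case we get a connection in the block that contains the step made from $x$. \qed

\subsection*{Proof of Lemma \ref{lm:jump}}
At $\theta_0$, choose consecutive points $a<b$ among the even and odd points, with $a$ even and $b$ odd. The interval $(a,b)$ moves rigidly and its images in the block are disjoint, so it leaves the block. It leaves downward, because the block is closed.

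The trace of $x\in(a,b)$ ends at a point $x'=\mathrm{const}-x$, which is neither even nor odd. By (J2), $x'\in(a,b)$, and so $x'=a+b-x$. Letting $x\to a$ and $x\to b$, we obtain two finite paths $\gamma_a$ and $\gamma_b$ that are time reversals of each other. The first integer angle of $\gamma_a$ is even. Hence the last integer angle of $\gamma_b$ is even, and it occurs at some time $T$. We have $T\geq1$, since the first integer angle of $\gamma_b$ is odd.

Let $n_s$ be the levels of $\gamma_b$. For $\theta\succ\theta_0$ close to $\theta_0$, the numbers
\[
\delta_t=\sum_{s<t}\big(\omega(n_s+\theta)-\omega(n_s+\theta_0)\big)
\]
are small and strictly increasing in $t$. At the parameter $\theta$, start at $x=b-\delta_T$. For $t<T$, the angle at time $t$ is that of $\gamma_b$ decreased by the small positive number $\delta_T-\delta_t$. So the orbit makes the same jumps as the interval $(a,b)$ did, and at time $T$ its angle is an even integer. Thus $x$ is even, and (J1) gives $\inf E_{m,n}(\theta)\ge b-\delta_T$. The bound for $\theta\prec\theta_0$ follows in the same way from $\gamma_a$, whose last integer angle is odd.

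Finally, reverse time and apply $(\varphi,j)\mapsto(\varphi+1,m+n-j)$. This turns the paths crossing $[m,n]$ into the paths crossing the block with the $\omega_j$ listed in the opposite order. Their initial angles fill $1-E'_{m,n}$. The argument above used only that each $\omega_j$ is continuous and increasing in the parameter, so it applies to this block. \qed

\subsection*{Proof of Lemma \ref{lm:width}}
Let $-1\le z<0$, and fix $j\ge m$ with $\omega_j<1$. For large $n$ we have $\omega_j+\dots+\omega_n>1$, so a crossing path cannot rise monotonically from level $j$ to level $n+1$. By Lemma \ref{lm:band}, all crossing paths turn down at the same time, at some level $i\ge j$. They enter that level with angles in $(1-\omega_i,1)$. Hence $|E_{m,n}|\le\omega_i\le\omega_j$, and $j$ can be arbitrarily large.

Let $0<z<1$. All crossing paths pass from level $j\in[m,n]$ to level $j+1$ for the first time simultaneously. Hence $|E_{m,n}|\le|E_{j,j}|=\operatorname{dist}(\omega_j,2\ZZ+1)$. The lower limit of this distance is zero, because $\omega_j\to\infty$ and $\omega_{j+1}-\omega_j\to0$.

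If \eqref{eq:W} fails, then for some $m$ and $\theta$ all the $E_{m,n}$ contain a common interval. It moves rigidly and never goes below level $m$. Its images are disjoint, since its points have no preimages at levels $\ge m$. Each level has room for only finitely many of these images, so the interval escapes. \qed

\subsection*{Proof of Lemma \ref{lm:main}}
Fix $m$ and an open interval $\Theta\subset(0,1)$. Since $Z_m$ is closed, it suffices to show that $\Theta\not\subset Z_m$. We give two criteria for this, and then check that one of them applies in each case.

Suppose that $\theta\in Z_m$ and that no connection has lowest level $m$. Take a two-sided path with $n_0=m\le n_t$ for all $t$. It cannot have integer angles both at a time $t\le0$ and at a time $t\ge1$. Reverse time if necessary, and apply Lemma \ref{lm:keane}(b) to the forward half. We obtain a two-sided path with
\begin{equation}\label{eq:star}
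n_0=m\le n_t\ \text{ for all }t,\qquad \varphi_t\notin\ZZ\ \text{ for }t\ge1,\qquad \sup_{t\ge0}n_t=\infty .
\end{equation}
This path crosses every block $[j,n]$ with $j>m$. That gives the first criterion.

\begin{proposition}\label{pr:barrier}
Suppose that at $\theta_0$ some block $[j,n]$ with $j>m$ is closed, and that no connection has lowest level $m$. Then $\theta_0\notin Z_m$.
\end{proposition}

The second criterion is an intermediate value argument. Let $F$ be a bounded continuous function on the non-exceptional parameters of an interval. Say that $F$ \emph{jumps up} at $\theta_0$ if $\limsup_{\theta\uparrow\theta_0}F<\liminf_{\theta\downarrow\theta_0}F$. We use the following fact.
\begin{itemize}
\item[(IV)] Suppose that at each point of the interval $F$ has a limit or jumps up. If $F(\theta_1)>0>F(\theta_2)$ with $\theta_1\prec\theta_2$, then $F$ has limit $0$ at some $\theta^*$ between them.
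\end{itemize}
Indeed, let $\theta^*$ be the infimum, in the order $\prec$, of the $\theta\succ\theta_1$ with $F(\theta)<0$. Then $\limsup_{\theta\uparrow\theta^*}F\ge0\ge\liminf_{\theta\downarrow\theta^*}F$.

Let $j>m$ and $N\ge0$. Assume that throughout $\Theta$ the block $[j,j+N-1]$ is open and is crossed monotonically; for $N=0$ there is no condition. When the blocks involved are open, define
\[
\{p(\theta)\}=\bigcap_{n\ge j}\overline{E_{j,n}(\theta)},\qquad
C(\theta)=E'_{m,j+N-1}(\theta)-\sum_{0\le i<N}\omega_{j+i}\pmod 2 .
\]
Thus $C\subset(0,1)$ is the interval of angles at which the paths crossing $[m,j+N-1]$ enter level $j$ from below for the last time. Let $c(\theta)$ be its midpoint.

\begin{proposition}\label{pr:cross}
If $p(\theta_1)>c(\theta_1)$ and $p(\theta_2)<c(\theta_2)$ for some non-exceptional $\theta_1\prec\theta_2$ in $\Theta$, then $\Theta\not\subset Z_m$.
\end{proposition}

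\begin{proof}
At a parameter where all the blocks $[j,n]$ are open, $p$ is continuous by \eqref{eq:W} and Lemma \ref{lm:band}. At any other parameter $p$ jumps up, by Lemma \ref{lm:jump}. Likewise $-c$ is continuous or jumps up, according as $[m,j+N-1]$ is open or closed.

Apply (IV) to $p-c$. We get $\theta^*\in\Theta$ at which all these blocks are open and $p(\theta^*)=c(\theta^*)$. For large $n$, the closure of $E_{j,n}(\theta^*)$ lies in $C(\theta^*)$. By Lemma \ref{lm:band}, $E_{j,n}(\theta)\subset C(\theta)$ for some non-exceptional $\theta\in\Theta$.

Suppose that $\theta\in Z_m$. The path \eqref{eq:star} crosses $[j,n]$, starting with an angle in $C(\theta)$. So it shares a point with a path crossing $[m,j+N-1]$, and the two coincide backward in time up to the start of the latter. The path \eqref{eq:star} therefore contains a point at level $m$ with angle in $(0,1)$. Such a point can be reached only from level $m-1$, a contradiction.
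\end{proof}

\medskip\noindent
{\bf Case $z=-1$, $\alpha$ transcendental.}
Fix $j>m+\alpha+4$. We claim that some block $[j,n]$ is closed at some $\theta_0\in\Theta$.

Suppose not. By Lemma \ref{lm:band}, the sequence of levels $n_t$ of the paths crossing $[j,n]$ is then independent of $\theta\in\Theta$. The sum $\sum_t\omega(n_t+\theta)$ is continuous in $\theta$ and is never an odd integer, since the initial and final angles both lie in $(0,1)$. So it varies by less than $2$ on $\Theta$. Hence, for a fixed $\theta\in\Theta$, the sum $\sum_t I_t^{-2}$ over a crossing path is bounded independently of $n$.

On the other hand, a monotone rise that begins at action $I$ with an angle in $(0,1)$ stays below the action $\mu I$. So a crossing path first meets $\Phi$ at an action less than $\mu(j+1)$, and later meets $\Phi$ at an action greater than $n/\mu$. By Theorem \ref{th:return}, it begins a full revolution from $\Phi$ at every action $I$ of the lattice between these two bounds. Along this revolution $\sum\alpha/I_t>1$ and $I_t<\mu I$, so it contributes at least $1/(\alpha\mu I)$ to $\sum I_t^{-2}$. The harmonic series diverges, which proves the claim.

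By Lemma \ref{lm:keane}(a) and \eqref{eq:conn}, we have $\alpha\sum c_i/(i+\theta_0)=k$, where $k\ge1$ is an integer and $c_m=0$. A connection with lowest level $m$ would give $\alpha\sum c'_i/(i+\theta_0)=k'$ with $c'_m>0$. Then $\theta_0$ would be a root of the non-zero rational function $\sum(k'c_i-kc'_i)/(i+\theta)$. So $\theta_0$ would be algebraic, and so would $\alpha$. Thus Proposition \ref{pr:barrier} applies.

\medskip
The next two cases use an explicit closed block; for $N=1$ it is the bottleneck level of \cite{ADDW}. Let $j>m$, and suppose that $\omega_j,\dots,\omega_{j+N-1}$ are congruent modulo $2$ to positive numbers $h_j,\dots,h_{j+N-1}$ with sum $1$. An orbit entering level $j$ with angle $\varphi\in(0,1)$ rises monotonically until its angle reaches or passes $1$. This happens in a step at some level $j+r$ with $r<N$. If the angle passes $1$, the orbit descends monotonically to level $j-1$, because
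\[
(\varphi+h_j+\dots+h_{j+r-1})+(h_j+\dots+h_{j+r})<2 .
\]
So $[j,j+N-1]$ is closed. Given a connection with lowest level $m$, apply this description forward and backward from one of its steps at level $m$. We find:
\begin{itemize}
\item[(R)] the steps of the connection at levels $\ge j$ split into runs, each of which makes one step at each of the levels $j,\dots,j+r$ for some $r<N$.
\end{itemize}

\medskip\noindent
{\bf Case $z=1$, $\alpha$ irrational.}
The numbers $k/\alpha$ with $k$ odd are dense modulo $1$. So there are $j>m$ and $\theta_0\in\Theta$ such that $\alpha(j+\theta_0)$ is an odd integer. By (R) with $N=1$, a connection with lowest level $m$ has $\sum_t(n_t-j)<0$. By \eqref{eq:conn}, $\alpha\sum_t(n_t-j)\in\ZZ$. This is impossible, so Proposition \ref{pr:barrier} applies.

\medskip\noindent
{\bf Case $z=-1$, $\alpha$ algebraic.}
Let $K=\QQ(\alpha)$ have degree $d$. The equation
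\begin{equation}\label{eq:yN}
\alpha\sum_{i=0}^{N-1}\frac1{y+i}=1
\end{equation}
has $N$ roots, all real: a positive root $y_N$, and one root in each interval $(-i-1,-i)$, $0\le i\le N-2$. We first show that for infinitely many $N$,
\begin{equation}\label{eq:good}
y_N\bmod1\in\Theta\quad\text{and}\quad y_N\notin K .
\end{equation}

The equation reads $\psi(y+N)-\psi(y)=\ln\mu$, and comparison with an integral gives $y_N=N/(\mu-1)+O(1)$. The function $\psi(s+\frac12)-\ln s$ has an asymptotic expansion in even powers of $1/s$, beginning with $1/(24s^2)$. Put $r=d+1$. Substituting $y=\frac12+N\sigma$ and applying the implicit function theorem to $\sigma$ and $N^{-2}$, we get
\[
y_N=\frac N{\mu-1}+\frac12+\sum_{i=1}^r\frac{b_i}{N^{2i-1}}+O(N^{-2r-1}),\qquad b_1=-\frac{\mu^2-1}{24\mu}\ne0 .
\]
By the Hermite--Lindemann theorem, $\mu=e^{1/\alpha}$ is irrational. Hence there are $q\ge1$ and infinitely many $N$ such that $y_N,y_{N+q},\dots,y_{N+rq}$ all lie in $\Theta$ modulo $1$. The $r$-th finite difference of these numbers is
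\[
\Delta=(-1)^r\,r!\,q^r\,b_1\,N^{-r-1}(1+o(1))\neq 0.
\]

Suppose that they all lie in $K$. Let $a$ be a positive integer such that $a\alpha$ is an algebraic integer. Clearing denominators in \eqref{eq:yN} gives a monic equation, whose coefficients lie in $\ZZ+\ZZ\alpha$. So $a\Delta$ is a non-zero algebraic integer of $K$. The conjugates of \eqref{eq:yN} show that all conjugates of these roots are $O(N)$. Thus the norm of $a\Delta$ is $O(N^{d-r-2})$, which is impossible for large $N$. This proves \eqref{eq:good}.

Take a large $N$ with \eqref{eq:good}, and write $y=y_N=j+\theta_0$ with $j>m$ and $\theta_0\in\Theta$. The block $[j,j+N-1]$ is closed at $\theta_0$. Suppose that a connection with lowest level $m$ makes $c_i$ steps at the action $y+i$, so that $\alpha\sum_i c_i/(y+i)\in\ZZ$.

Let $y'\ne y$ be a conjugate of $y$ over $K$. Both this relation and \eqref{eq:yN} hold for $y'$, with the same right-hand sides. In particular, $y'$ is real and negative. Subtracting the relations for $y$ and for $y'$ gives
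\[
\sum_i c_it_i=0,\qquad \sum_{i=0}^{N-1}t_i=0,\qquad\text{where } t_i=\frac1{(y+i)(y'+i)} .
\]
We have $t_i<0$ for $-y<i<-y'$, and $t_i>0$ for $i>-y'$. Hence $t_0+\dots+t_l\le0$ for every $l<N$. By (R), the terms with $i\ge0$ contribute at most $0$ to $\sum c_it_i$. The terms with $i<0$ make a negative contribution, because level $m$ is visited. This is a contradiction, so Proposition \ref{pr:barrier} applies.

\medskip\noindent
{\bf Case $z>1$.}
We apply Proposition \ref{pr:cross} with $N=0$. Put $d_j(\theta)=\omega_j-\omega_{j-1}$. There is $\delta>0$ such that, for infinitely many $j$, the function $d_j$ is at distance more than $\delta$ from the odd integers at some point of the middle half of $\Theta$. For $z<2$ this holds because $d_j\to\infty$ with increments tending to $0$. For $z\ge2$ it holds because $d_j'$ is bounded below.

Moreover $\omega_j'\to\infty$ and $d_j'/\omega_j'\to0$. So near that point $\omega_j$ makes several full turns while $d_j$ is almost constant. Hence there are non-exceptional $\theta_1\prec\theta_2$ in $\Theta$ at which the representatives $h_{j-1},h_j\in(-1,1)$ of $\omega_{j-1},\omega_j$ modulo $2$ satisfy:
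\begin{itemize}
\item at $\theta_1$, both are negative and their sum is less than $-1$;
\item at $\theta_2$, both are positive and their sum is greater than $1$.
\end{itemize}
We have $C\subset E'_{j-1,j-1}$ and $p\in\overline{E_{j,j}}$. At $\theta_1$ this gives $c<1+h_{j-1}<-h_j\le p$. At $\theta_2$ it gives $p\le1-h_j<h_{j-1}<c$.

\medskip\noindent
{\bf Case $0<|z|<1$.}
We begin with an exact computation. Let $N\ge1$, and let $h_j,\dots,h_{j+N}\in(0,1)$ represent $\omega_j,\dots,\omega_{j+N}$ modulo $2$. Put
\[
G_j=1-(h_j+\dots+h_{j+N-1}),\qquad \ell_j=G_j+G_{j+1},\qquad \phi_j=\frac{h_j+G_j}{\ell_j},
\]
and suppose that $G_j,G_{j+1}>0$. Then $[j,j+N-1]$ is crossed monotonically, and $E_{j,j+N-1}=(0,G_j)$. An orbit starting at $x\in(0,G_j)$ enters level $j+1$ with the angle $x+h_j$.

Any orbit that enters level $j+1$ with an angle $0<\xi<h_j+G_j$ rises to level $j+N$, where the step produces the angle $\xi+1-G_{j+1}$. If $\xi<G_{j+1}$, it passes to level $j+N+1$. If $\xi>G_{j+1}$, it descends to level $j$, where the step produces the angle $\xi+2-\ell_j$. It then leaves downward if $\xi<\ell_j$, and re-enters level $j+1$ with the angle $\xi-\ell_j$ if $\xi>\ell_j$.

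Therefore $x\in E_{j,j+N}$ exactly when the remainder of $x+h_j$ modulo $\ell_j$ lies in $(0,G_{j+1})$. This remainder is the angle of the last entry to level $j+1$ from below. If $\frac12<G_j/G_{j+1}<2$, we conclude:
\begin{itemize}
\item if $\phi_j\in(0,0.1)$ modulo $1$, then $E_{j,j+N}\subset(0.7G_j,G_j)$, and the last entry angles lie in $(0,0.3G_{j+1})$;
\item if $\phi_j\in(-0.1,0)$ modulo $1$, then $E_{j,j+N}\subset(0,0.3G_j)$, and the last entry angles lie in $(0.7G_{j+1},G_{j+1})$.
\end{itemize}
Suppose that the same hypotheses hold for $j-1\geq m$. Use the conclusion for $j$ to locate $p$, and the conclusion for $j-1$ to locate $c$. Modulo $\ZZ^2$ we get
\begin{equation}\label{eq:squares}
p>c\ \text{ if }(\phi_{j-1},\phi_j)\in(0,0.1)^2,\qquad
p<c\ \text{ if }(\phi_{j-1},\phi_j)\in(-0.1,0)^2 .
\end{equation}
It remains to choose $j$ and $N$ so that both squares are visited, in this order, as $\theta$ runs over $\Theta$.

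Let $G(y)=k-\sum_{i<N}\omega(y+i)$ and $h(y)=\omega(y)-k+1$. For $z>0$, take $N=1$ and let the odd integer $k$ tend to infinity. For $z<0$, take $k=1$ and let $N\to\infty$. In both cases the zero $y^*$ of $G$ tends to infinity. Put $\varepsilon=|G'(y^*)|$ and $M=h(y^*)/\varepsilon$.

We have $M\to\infty$. For $z>0$, this is because $h(y^*)=1$ and $\varepsilon\to0$. For $z<0$,
\[
\varepsilon=|z|\sum_{i<N}\frac{\omega(y^*+i)}{y^*+i}\le\frac{|z|}{y^*},\qquad\text{so}\qquad M\ge\frac{\alpha\,(y^*)^{1+z}}{|z|}.
\]
Also, uniformly for $|y-y^*|\le7$,
\[
|G'(y)|/\varepsilon\to1,\qquad h(y)/h(y^*)\to1,\qquad h'(y)/h(y^*)\to0 .
\]

Choose $j$ so that $w=j+\theta-y^*$ satisfies $3\le|w|\le5$ and $G(j+\theta)>0$ for all $\theta\in(0,1)$. For large $y^*$, all the hypotheses above then hold for $j-1$ and $j$, with $h_i=h(i+\theta)$ and $G_i=G(i+\theta)$. Moreover, as functions of $\theta$ in the $C^1$ norm,
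\[
\frac{\phi_{j-1}}M=\frac1{|2w-1|}+o(1),\qquad \frac{\phi_j}M=\frac1{|2w+1|}+o(1).
\]

Pass to a subsequence along which $j-y^*$ converges. Choose $\theta_0\in\Theta$ at which the limiting ratio of the derivatives, $(2w+1)^2/(2w-1)^2$, is irrational. On the window $|\theta-\theta_0|\le R/M$, the curve $(\phi_{j-1},\phi_j)$ is $o(1)$-close to a straight segment with this irrational direction and with length proportional to $R$. If $R$ is large, each half of such a segment meets both $[0.02,0.08]^2$ and $[-0.08,-0.02]^2$ modulo $\ZZ^2$, wherever the segment starts. By \eqref{eq:squares}, Proposition \ref{pr:cross} applies.

This completes the proof of Lemma \ref{lm:main}. \qed

\begin{remark}
The proof shows why the pinball map is a borderline case. For $z=-1$ the speed $M$ of the phases stays bounded, and the last argument has to be replaced by an arithmetic one.
\end{remark}

\appendix
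\section{Linear twist with rational $\alpha$.}

We prove Theorem \ref{th:escape} for $z=1$ and rational $\alpha$, which is Conjecture 1 of \cite{ADDW}. Choose an integer $q\ge1$ with $q\alpha\in2\ZZ$. Lemmas \ref{lm:band}--\ref{lm:jump} use only that the numbers $\omega_n=\alpha(n+\theta)$ are continuous and increasing in $\theta$. So they hold for the block $[1,q]$ and all real $\theta$.

When this block is open, let $F(\theta)$ be the midpoint of $E_{1,q}$ minus the midpoint of $E'_{1,q}$. The function $F$ is continuous where the block is open, jumps up where it is closed, and has period $2/\alpha$.

Let $\varphi_0,\dots,\varphi_T$ and $n_0,\dots,n_{T-1}$ be the angles and the step levels of a crossing path. Put
\[
\theta'=-\theta-q-1,\qquad \varphi'_t=\varphi_{T-t},\qquad n'_t=q+1-n_{T-1-t}.
\]
Then $\alpha(n'_t+\theta')=-\alpha(n_{T-1-t}+\theta)$. It follows that $(\varphi'_t,n'_t)$ is a crossing path at the parameter $\theta'$, with the initial and final angles exchanged. Hence $F(\theta')=-F(\theta)$.

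So $F$ either vanishes somewhere or takes both signs. In the second case it takes them in either order, by periodicity, and (IV) applies. In both cases there is $\theta^*$ at which the block is open and $E_{1,q}=E'_{1,q}$. Adding a multiple of $2/\alpha$, we may assume that $\theta^*>0$.

Since $\sum_t\alpha(n_t+\theta^*)\in2\ZZ$, the number $\theta^*$ is rational. For $x\in E_{1,q}$ and $I=1+\theta^*$ we have $P^T(x,I)=(x,I+q)$. As $\omega(I+q)\equiv\omega(I)$ modulo $2$, this repeats forever, and the action grows linearly in time. \qed

\begin{thebibliography}{99}

\bibitem{ADDW} M.~Arnold, T.~Dauer, M.~Doucette, S.-C.~Wolf, \emph{On a very steep version of the standard map}, arXiv:1609.07424.

\bibitem{AZ} M.~Arnold, V.~Zharnitsky, \emph{Pinball dynamics: unlimited energy growth in switching Hamiltonian systems}, Comm. Math. Phys. 338 (2015). Statements are numbered as in arXiv:1303.5510.

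\bibitem{CFS} I.~P.~Cornfeld, S.~V.~Fomin, Ya.~G.~Sinai, \emph{Ergodic Theory}, Springer, 1982.

\bibitem{DDL} M.~Degli Esposti, G.~Del Magno, M.~Lenci, \emph{Escape orbits and ergodicity in infinite step billiards}, arXiv:chao-dyn/9906017.

\bibitem{DD} J.~De Simoi, D.~Dolgopyat, \emph{Dynamics of some piecewise smooth Fermi--Ulam models}, Chaos 22 (2012).

\bibitem{KZ} A.~Katok, A.~Zemlyakov, \emph{Topological transitivity of billiards in polygons}, Math. Notes 18 (1975).

\bibitem{Keane} M.~Keane, \emph{Interval exchange transformations}, Math. Z. 141 (1975).

\bibitem{Kesten} H.~Kesten, \emph{On a conjecture of Erd\H{o}s and Sz\"usz related to uniform distribution mod 1}, Acta Arith. 12 (1966).

\bibitem{M} A.~M\'alaga Sabogal, \emph{\'Etude d'une famille de transformations pr\'eservant la mesure de $\ZZ\times\TT$}, thesis, Universit\'e Paris-Sud, 2014.

\bibitem{MT} A.~M\'alaga Sabogal, S.~Troubetzkoy, \emph{Minimality of the Ehrenfest wind-tree model}, arXiv:1506.00814.

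\bibitem{Ralston} D.~Ralston, \emph{$1/2$-heavy sequences driven by rotation}, arXiv:1106.0577.

\end{thebibliography}

\end{document}
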